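\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\title{A Kuratowski-Type Theorem for Partially Embedded Graphs\\ on Orientable Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partially embedded graph (PEG) on a surface is a graph $G$ together with an embedding of a subgraph $H$. It is extendible if this embedding extends to $G$. Jel\'inek, Kratochv\'il and Rutter determined the minimal non-extendible PEGs in the plane and left the case of higher genus open.

We show that on every orientable surface the minimal non-extendible PEGs have bounded treewidth, and that their subgraphs $H$ are subdivisions of finitely many embedded graphs. Nothing is assumed about $H$ or its faces. It follows that extendibility is characterized by a finite list of obstructions once finitely many local replacements are added to the minor operations. No replacements are needed if $H$ is cellular. We also obtain a polynomial-time extendibility test for each orientable surface. The bound on $H$ fails on every non-orientable surface.
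\end{abstract}

\section{Introduction}

A \emph{partially embedded graph} (PEG) on a closed surface $\Sigma$ is a pair $(G,H)$, where $G$ is a graph and $H$ is a subgraph with a fixed embedding in $\Sigma$. The vertices and edges of $H$ are \emph{prescribed}, and the others are \emph{free}. The PEG is \emph{extendible} if the embedding of $H$ extends to an embedding of $G$ in $\Sigma$. An \emph{obstruction} is a non-extendible PEG that is minimal under the operations of Section~\ref{sec:prelim}.

In the plane, extendibility can be tested in linear time~\cite{ADF}. Jel\'inek, Kratochv\'il and Rutter~\cite{JKR} proved that the planar obstructions are 24 sporadic PEGs and the infinite family of alternating chains, in which $H$ is a long cycle and two isolated vertices. They made the list finite by allowing stronger operations. Hamm and Hlin\v{e}n\'y~\cite{HH} restated the theorem in terms of subdivisions and applied it to crossing numbers. Two questions were left open in~\cite{JKR}: whether the theory extends to higher genus, and how hard extendibility is to decide on a fixed surface.

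The answers we know of restrict $H$. For empty $H$ there are finitely many obstructions~\cite{GM8}. Robertson and Seymour~\cite{GM14} treat subdivisions of 3-connected graphs of high representativity. Mohar's embedding algorithm~\cite{Mohar} solves extension problems in which $H$ is cellular and has a bounded number of branches, and in this setting Juvan and Mohar~\cite{JM} found infinite families of obstructions, the millipedes. Colin de Verdi\`ere, Magnard and Mohar~\cite{CMM} allow arbitrary faces, in time exponential in the size of $H$. Recently, Dubois~\cite{Dubois} bounded the obstructions for a different problem on orientable surfaces, in which the homotopy class of all of $G$ is prescribed.

Our main theorem places no restriction on $H$. Let the \emph{complexity} of a graph be the least number of vertices and edges in a graph of which it is a subdivision.

\begin{theorem}\label{thm:main}
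For every orientable surface $\Sigma$ there is a number $N$ with the following properties.
\begin{enumerate}
\item[(a)] A PEG $(G,H)$ on $\Sigma$ is extendible if and only if $(G,H')$ is extendible for every subgraph $H'\subseteq H$ of complexity at most $N$. In particular, the prescribed subgraph of an obstruction has complexity at most $N$.
\item[(b)] Every obstruction on $\Sigma$ has treewidth at most $N$.
\end{enumerate}
On a non-orientable surface, no number $N$ satisfies (a).
\end{theorem}

Only finitely many obstructions share a given $H$. So an obstruction can be large only for the reason that an alternating chain is large: one of boundedly many prescribed paths is long. Shortening such paths gives a finite characterization.

\begin{theorem}\label{thm:finite}
For every orientable surface $\Sigma$ there are a finite list $\mathcal O$ of obstructions and a finite set $\mathcal R$ of local replacements, each of which decreases the number of edges and does not affect extendibility, with the following property. A PEG on $\Sigma$ is extendible if and only if it cannot be reduced to a member of $\mathcal O$ by PEG-minor operations and replacements from $\mathcal R$. If $H$ is cellular, the PEG-minor operations suffice.
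\end{theorem}

\begin{theorem}\label{thm:alg}
For every orientable surface there is a polynomial-time algorithm that decides whether a PEG on it is extendible, and finds an obstruction in it if it is not.
\end{theorem}

Unlike the planar list of~\cite{JKR}, our lists are not explicit, and the last two theorems rely on the graph minor theorem.

The proof finds a long planar strip in an obstruction, relaxes one constraint in its middle, and repairs the resulting embedding by redrawing the middle. Redrawing inside nested cycles is the method of Seymour~\cite{Seymour} and Thomassen~\cite{Thomassen} for excluded minors. The difficulty that a redrawn part may be a mirror image was met in the plane in~\cite{HH}. The replacements follow the finite-state method of~\cite{ACPS}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:strips} develops the tools. We bound the treewidth in Section~\ref{sec:tw} and the prescribed subgraph in Section~\ref{sec:H}. Theorem~\ref{thm:finite} is proved in Section~\ref{sec:other}, and Section~\ref{sec:nonor} treats non-orientable surfaces. Section~\ref{sec:concl} contains the algorithm and some open problems.

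\section{Preliminaries and Notation}\label{sec:prelim}

\paragraph{Embeddings}
Graphs may have loops and parallel edges. Except in Section~\ref{sec:nonor}, $\Sigma$ is a connected closed oriented surface of genus $g$. \emph{Bounded} means at most a function of $g$. \emph{Large}, \emph{long} and \emph{many} mean exceeding whatever bounded quantity the argument requires. For $X\subseteq V(G)$, an \emph{$X$-bridge} is an edge with both ends in $X$, or a component of $G-X$ with its edges to $X$.

A face $F$ of $H$ need not be a disc. It has a genus $g(F)$ and a set of boundary walks, where an isolated vertex is a walk with one corner. An embedding is determined up to homeomorphism by its rotation system, the grouping of the walks into faces, and the genera of the faces. The \emph{incidence graph} of $H$ has a node for each component and each face, and an edge for each boundary walk. Its cycle rank is at most $g$, so at most $2g$ faces lie on its cycles of length at most four.

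We use two standard consequences of Euler's formula~\cite{MT}. If an embedded graph has boundedly many components, then boundedly many of its walks lie on faces other than discs. If boundedly many points of $\Sigma$ are marked, then any family of disjoint essential closed curves, or of internally disjoint essential arcs between marked points, splits into boundedly many classes of parallel ones.

\paragraph{PEG-minor operations}
Following~\cite{JKR}, we may delete a vertex or an edge, \emph{relax} it (remove it from $H$ but not from $G$), contract a prescribed non-loop edge, or make a \emph{simple contraction} of a non-loop edge with a free end. These operations preserve extendibility. In~\cite{JKR} parallel edges are discarded and one more contraction is allowed. Neither affects our results: a free edge parallel to another edge is irrelevant, and further operations can only shorten the list of obstructions.

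\paragraph{Schemes}
A \emph{scheme} of $(G,H)$ consists of a rotation system of $G$ inducing the prescribed one on $H$, and a \emph{colour} for each side of each edge. The colours are faces of $H$, subject to two conditions.
\begin{itemize}
\item Each side of a prescribed edge is coloured by the face on that side. The two sides of a free edge have the same colour.
\item Two sides that form a corner have the same colour. At an isolated vertex of $H$, this colour is the face containing the vertex.
\end{itemize}
The rotation system embeds $G$ cellularly in a closed oriented surface $S$, which has one component for each component of $G$. Let $S_F$ be the union of the components of $S\setminus H$ coloured $F$. The scheme is \emph{valid} if the total genus $g(S_F)$ is at most $g(F)$ for every $F$.

\begin{lemma}\label{lem:scheme}
\begin{enumerate}
\item[(a)] A PEG is extendible if and only if it has a valid scheme.
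\item[(b)] Let $e$ be a free edge that is a cut edge of $G$ or has different faces of $G$ on its two sides. A scheme is valid if and only if its restriction to $G-e$ is valid.
\item[(c)] For $H'\subseteq H$, a scheme of $(G,H)$ induces one of $(G,H')$, and $g(S_F)\le g(S_{F'})$ whenever $F\subseteq F'$.
\end{enumerate}
\end{lemma}
\begin{proof}
An extension gives a valid scheme when its faces are replaced by discs. Conversely, $S_F$ has the same boundary walks as $F$, so adding tubes and handles inside faces of $G$ turns it into $F$. In (b), deleting $e$ leaves $S$ unchanged or splits it along a separating curve. In (c), we have $S_F\subseteq S_{F'}$.
\end{proof}

\paragraph{Critical PEGs}
Fix a depth-first spanning forest $T$ of $H$. The edges of $H$ outside $T$ are \emph{key edges}. Each of them joins a vertex to itself or to an ancestor, and every cycle of $H$ contains one. A non-extendible PEG is \emph{critical} if it becomes extendible under each of the following operations:
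\begin{itemize}
\item deleting a free edge or vertex, or making a simple contraction;
\item relaxing a key edge, a cut edge of $H$, or an isolated vertex of $H$.
\end{itemize}
Every obstruction is critical. Applying these operations for as long as possible turns any non-extendible PEG into a critical one, whose prescribed graph is a subgraph $H^\circ$ of $H$ with depth-first spanning forest $T\cap H^\circ$.

In Sections~\ref{sec:strips}--\ref{sec:H}, $P=(G,H)$ is critical, $f_0$ is a free edge, and $\Pi_0$ is an extension of $P-f_0$.

\section{Small Separations and Strips}\label{sec:strips}

\subsection{Disc parts}

A \emph{thread} is a path, possibly closed, whose inner vertices have degree two in $G$. Two threads from $a$ to $b$ are \emph{twins} if neither is contained in $H$, only the first has a prescribed edge at $a$, and only the second has one at $b$. Exchanging two twins that bound a face preserves the conditions of a scheme.

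A subgraph $Q$ is a \emph{disc part} if $H\cup Q$ has an embedding extending $H$ with the following properties: $Q$ is the part lying in some closed disc, the boundary of the disc meets the graph in at most two vertices (the \emph{poles}), and the other edges of $G$ meet $Q$ only in poles. The poles may be one vertex touched from two corners. We then treat them as distinct.

\begin{lemma}\label{lem:disc}
A disc part that consists of more than its poles has two poles, and it is a thread or a pair of twins joining them.
\end{lemma}
\begin{proof}
In each step below we reduce $Q$, take an extension of the smaller PEG, and draw $Q$ in a thin neighbourhood of what was kept. The prescribed part of $Q$ returns to its old corners and faces, so this extends $P$. Hence no step can be a proper reduction.

The smaller PEG is indeed extendible. If $H\cap Q$ has no cycle, no cycle of $H$ is affected. If it has one, we make our choices so that a key edge of this cycle is no longer prescribed. This is possible because a kept prescribed path or end edge can be taken along the other side of the cycle, and any other kept edge can be relaxed.

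If $Q$ has no pole, delete it. If it has one pole $a$, we may therefore assume that $Q$ is connected, and we delete $Q-a$. The exception is when $a$ is free and $Q$ has a prescribed vertex. Then we keep a shortest path from $a$ to such a vertex and contract it, which holds $a$ in the correct face.

So $Q$ has poles $a,b$, and $Q+ab$ has no cut vertex. If $H\cap Q$ contains an $a$--$b$ path, keep only such a path. Otherwise consider one $\{a,b\}$-bridge of $Q$, which is itself a disc part. Keep an $a$--$b$ path of it that has a prescribed edge at each pole where the bridge has one, and a prescribed inner vertex if the bridge has one. It follows that every bridge is a thread.

If one thread has a prescribed edge at every pole where $Q$ has one, keep only such a thread, with a prescribed inner vertex if possible. Otherwise keep one thread with a prescribed edge at $a$ and one with a prescribed edge at $b$. These are twins, and every other thread can be drawn alongside one of them.
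\end{proof}

Let $Y$ be a union of $X$-bridges. A face of $H$ \emph{leaves} $Y$ if it has a corner at a vertex of $Y\setminus X$, and its boundary contains an edge outside $Y$ or an isolated vertex outside $Y\setminus X$.

\begin{lemma}\label{lem:bridges}
The graph $G$ has boundedly many components. If $X$ has bounded size, there are boundedly many $X$-bridges. If moreover $X$ contains the ends of $f_0$, then boundedly many faces of $H$ leave any given union of $X$-bridges.
\end{lemma}
\begin{proof}
Mark the ends of $f_0$ in $\Pi_0$. By Lemma~\ref{lem:disc}, a neighbourhood of any component avoiding them has an essential boundary curve. If there are many components, some annulus therefore contains many of them, each winding around it.

Such a component has no free edge. Otherwise we could delete its free edges and combine a valid scheme of the rest with the planar scheme that $\Pi_0$ gives on the component. Now delete the middle one of three consecutive components. It contains a key edge, so the result has an extension. The annular face between the other two can contain only free planar components, and these are excluded by Lemma~\ref{lem:disc}. So the deleted component can be put back, a contradiction.

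For the other statements we may assume that $X$ contains the ends of $f_0$. Call a corner of $\Pi_0$ at $X$ \emph{mixed} if its half-edges lie in different bridges. From each mixed corner draw an arc along its facial walk to the next visit of $X$. The arcs are internally disjoint. An inessential arc would enclose a non-trivial disc part with one pole, and seven parallel arcs would enclose a disc part with three edges at one pole. Hence there are boundedly many mixed corners, and so boundedly many bridges.

Finally, a face of $H$ that leaves $Y$ contains a vertex of $X$ in its interior or as a trivial walk, or it contains a face of $\Pi_0$ incident both with $Y$ and with the rest of $G$. Such a face of $\Pi_0$ has a mixed corner or is not a disc.
\end{proof}

\subsection{Strips}

A \emph{strip} consists of a set $Z$ of at most two vertices and disjoint vertex sets $V_0,\dots,V_{n+1}$ avoiding $Z$, called \emph{slabs}. We require the following.
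\begin{itemize}
\item Each slab induces a connected subgraph and is adjacent to every vertex of $Z$.
\item Consecutive slabs are adjacent.
\item For $1\le i\le n$, all neighbours of $V_i$ lie in $V_{i-1}\cup V_i\cup V_{i+1}\cup Z$.
\end{itemize}
An edge \emph{belongs} to a slab if it has an end in it.

Let $I=[i,j]$ be an interval of slabs. Its \emph{closure} $G_I$ consists of these slabs, the edges belonging to them, $Z$, and two vertices $\ell$ and $r$. These arise by contracting fixed spanning trees of $V_{i-1}$ and $V_{j+1}$, and we keep one edge from each vertex of $Z$ to each of $\ell,r$. A rotation system of $G$ induces one of $G_I$. Let $w(I)$ be the least size of a set of other vertices that separates $\ell$ from $r$ in $G_I$.

In a plane embedding of $G_I$, a face is \emph{inner} if it is incident with neither $\ell$ nor $r$. A \emph{ring} is a cycle separating $\ell$ from $r$, so there is no ring exactly when $\ell$ and $r$ share a face. The interval is \emph{clean} in an embedding $\Pi$ if the induced rotation system of $G_I$ is planar and every inner face is a face of $\Pi$ and a disc. Subintervals of clean intervals are clean.

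\begin{lemma}\label{lem:clean}
Consider many intervals whose closures share only $Z$. Let $\Pi$ be an embedding in $\Sigma$ of $G$, or of $G$ minus an edge outside these closures. Then one of the intervals is clean in $\Pi$.
\end{lemma}
\begin{proof}
Suppose that $m$ closures are non-planar. If $Z=\emptyset$, then $m\le g$. Otherwise take their union, and contract a spanning tree of each $G_I-Z$ to a vertex. A face of length at most three uses edges of only one closure. Deleting an edge that occurs once on such a face changes neither the genus nor the connectivity of that closure. When no such face remains, each closure still has at least three edges, and Euler's formula gives $3m\le 2(m+|Z|)-4+4g$. So $m\le 4g$.

An inner face of a planar closure can fail to be a facial walk of $\Pi$ only at a vertex $z\in Z$. Take a spanning forest of $G-Z$ that contains the trees of the slabs and one edge between any two consecutive slabs. Contract it, and keep only the edges at $z$. By Lemma~\ref{lem:bridges}, this graph has boundedly many vertices and loops. By Euler's formula, all but boundedly many of its corners lie on faces of length two.

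Let $h,h'$ form an inner corner of $G_I$ at $z$. Since $\ell$ and $r$ are adjacent to $z$, the edges $h,h'$ are consecutive around the contracted tree. If another half-edge follows $h$ in $\Pi$, the corner after $h$ is therefore on a longer face. This happens for boundedly many intervals. Lastly, boundedly many walks of $\Pi$ lie on faces other than discs.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $f$ be a free edge, let $I$ be clean in an extension $\Pi$ of $P-f$, and let $\rho$ be a planar rotation system of $G_I$. Suppose that $w(I)\ge3$, or that $w(I)=2$ and neither $\rho$ nor $\Pi$ has a ring in $G_I$. After exchanging some twins, $\rho$ agrees with $\Pi$ or with its mirror image at $Z$ and at all slabs of $I$ except the first and the last.
\end{lemma}
\begin{proof}
If $w(I)=2$, add the edge $\ell r$ to both embeddings. The graph is 2-connected, since a cut vertex would cut off a disc part with one pole. By Whitney's theorem~\cite[Section~2.6]{MT}, the two embeddings differ by a sequence of flips at pairs of vertices.

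For a pair avoiding $\ell$ and $r$, these two vertices lie in one bridge. The other bridges form a disc part, so they are a thread or twins. Now consider a pair $\{\ell,a\}$ with $a\ne r$, and a component left by it that avoids $r$. This component meets the first slab. If $a$ were outside that slab, the component would contain the whole slab, and $a$ would separate $\ell$ from $r$. So $a$ is in the first slab. The later slabs and $Z$ are connected to $r$, and the flip is confined to the first slab and $\ell$. Pairs containing $r$ are symmetric, and the pair $\{\ell,r\}$ only gives the mirror image.
\end{proof}

The last lemma of this section allows us to redraw a planar piece.

\begin{lemma}\label{lem:insert}
Let $\sigma$ be a scheme of any PEG, let $B$ be a subgraph that is planar under $\sigma$, and let $M$ be a set of free edges of $B$. Call a half-edge \emph{outer} if it is at a vertex of $B$ but not in $B$. Suppose that all outer half-edges are at one component $K$ of $B-M$, and that any two of them in the same face of $K$ are in the same face of $B$. If $\sigma$ is valid after deleting $M$, then $\sigma$ is valid.
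\end{lemma}
\begin{proof}
Add the edges of $M$ one at a time. If an edge joins two components of the current part of $B$, one of them has no outer half-edge, so the edge is a cut edge. Otherwise it splits a face of the current part of $B$ in two. At most one of the two contains outer half-edges, so the other is a face of the whole current graph. In both cases Lemma~\ref{lem:scheme}(b) applies.
\end{proof}

\section{Bounded Treewidth}\label{sec:tw}

\begin{proposition}\label{prop:tw}
Critical PEGs have bounded treewidth.
\end{proposition}
\begin{proof}
Otherwise $\Pi_0$ contains a large wall drawn in a disc that avoids the ends of $f_0$~\cite{GM5,Thomassen}. By Lemma~\ref{lem:disc}, the faces inside the wall are discs.

Every large subwall encloses a free edge. If one does not, a face near its centre has a key edge separating it from another face, and no free edge touches either face. After deleting this key edge there is an extension. The merged face is empty, as there are no free planar components, so the edge can be put back.

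A \emph{nest} is a long sequence of concentric cycles of the wall, joined by three disjoint paths, with a free edge $f$ inside the innermost cycle. Assign each component lying between two of the cycles to the outer one if it is adjacent to it, and to the inner one otherwise. This gives a strip with $Z=\emptyset$ and $w(I)\ge3$ for all $I$. Call the nest \emph{reversible} if the mirror image of $\Pi_0$ inside it, with some twins exchanged, can be coloured so as to satisfy the conditions of a scheme there.

Consider a nest in which every slab has a prescribed vertex, or which encloses no prescribed vertex. Let $\Pi$ extend $P-f$. By Lemmas~\ref{lem:clean} and~\ref{lem:rigid}, on some slab $V_k$ it agrees with $\Pi_0$ or with its mirror image, up to twins. We claim that the second case occurs and that the nest is not reversible.

Otherwise, the subgraph $B$ induced by $V_k$ and everything inside it has a planar rotation system with admissible colours that agrees with $\Pi$ on $V_k$. If $V_k$ has a prescribed vertex, the rotations determine the colours on $V_k$, so these agree too. If $B$ has no prescribed vertex, give all of it the colour that $V_k$ has in $\Pi$. Use this scheme inside $V_k$ and $\Pi$ elsewhere. Let $M$ consist of the free edges of $B$ with an end outside $V_k$. Without $M$ we have a restriction of $\Pi$, and all outer half-edges lie in one face of $B$. By Lemma~\ref{lem:insert}, $P$ is extendible. This proves the claim.

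A nest enclosing no prescribed vertex is reversible. Hence every large subwall encloses a prescribed vertex. Now take a nest each of whose slabs contains a smaller nest, with prescribed vertices in all slabs of all these nests. By the claim, $\Pi$ is mirrored on some slab $V_k$. But then the smaller nest in $V_k$ is reversible, contradicting the claim.
\end{proof}

\section{The Prescribed Subgraph}\label{sec:H}

This section proves the following.

\begin{proposition}\label{prop:H}
Let $(G,H)$ be critical, and assume that any two vertices of degree at least three in $H$ are at distance at least three in $H$. Then $H$ has bounded complexity.
\end{proposition}

By Lemma~\ref{lem:scheme}(c), relaxing a cut edge of $H$ whose ends have degree at most two in $H$ does not affect extendibility. So every cut edge is a \emph{stub}, joining a leaf to a vertex of degree at least three. If the proposition fails, Euler's formula leaves three cases:
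\begin{center}
(A) many stubs, \qquad (B) many isolated vertices of $H$, \qquad (C) many faces of $H$.
\end{center}
We first find a uniform strip with one of these in each slab. We then relax one of them, match the resulting embedding with a planar one at two places, and redraw the part in between.

\subsection{Choosing the strip}

Consider a plane embedding of a closure and a vertex $z\in Z$. The edges $z\ell$ and $zr$ divide the other half-edges at $z$ into a clockwise and a counterclockwise \emph{run}, possibly empty, both read from $\ell$ to $r$. Disjoint connected subgraphs cannot alternate around $z$, so each run is sorted by slabs. The corners within a run are inner. If both runs are non-empty there is a ring, and every ring uses both runs.

A face of $H$ \emph{meets} a slab if it has a corner there. It is \emph{short} if its boundary lies in two consecutive slabs and $Z$, and has no edge or isolated vertex inside $Z$.

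\begin{lemma}\label{lem:strip}
There are a long strip, a bounded set of \emph{special} faces of $H$, and a subgraph $H_*\subseteq H$ with the following properties.
\begin{enumerate}
\item[(S1)] The strip is clean in $\Pi_0$, and $w=\min\{w(I),3\}$ is the same for all intervals $I$.
\item[(S2)] The faces of positive genus, and those on cycles of length at most four in the incidence graph, are special. Every non-special face that meets the strip is short.
\item[(S3)] Each face of $H_*$ contains exactly one special face and has the same genus as that face. In the strip, $H_*$ has no key edge, no edge to $Z$, and only vertices of degree two. It either misses the strip or contains a path running through it.
\item[(S4)] Each run of $\Pi_0$ has prescribed half-edges from every slab or from none. In the first case, either every slab has one that is followed by a corner of a special face, or none has; if none has, the run is \emph{closed}.
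\item[(S5)] If $Z=\{x,y\}$, then either every slab contains the interior of a prescribed $x$--$y$ path, or the strip contains no such interior.
\item[(S6)] Every slab contains an \emph{item} $t$, possibly with an end in $Z$. In case A, $t$ is a stub. In case B, it is one of two isolated vertices of $H$ in the slab. In case C, it is a key edge separating a non-special face $F_2$, whose boundary is in the slab and $Z$, from another face $F_1$; if some run is closed, then $F_1$ is non-special too.
\end{enumerate}
\end{lemma}
\begin{proof}
According to the case, mark each stub, an edge at each isolated vertex, or a boundary edge of each face. By Proposition~\ref{prop:tw}, $G$ has a branch decomposition of bounded width. A path in its tree gives a long chain of edge sets $E_1\subset\dots\subset E_m$ with a marked edge in each difference, such that the set $X_i$ of vertices shared by $E_i$ and its complement has bounded size. Let $G[i,j]$ be the graph formed by $E_j\setminus E_i$.

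By the sunflower lemma we may assume that $X_i\cap X_j=Z_0$ for all $i<j$. Number the vertices of each $X_i\setminus Z_0$. By Ramsey's theorem we may assume that the components of $G[i,j]-Z_0$ induce the same partition of the numbered vertices of $X_i\cup X_j$ for all $i<j$. Then two vertices of $X_j$ that are connected in $G[1,m]-Z_0$ are connected in $G[j-1,j+1]-Z_0$.

By Lemma~\ref{lem:bridges}, some component $C$ of $G[1,m]-Z_0$ is incident with marked edges from many differences. For every third $j$ in the range where $C$ meets $X_j$, take a connected subgraph of $G[j-1,j+1]-Z_0$ containing $C\cap X_j$. Add each remaining piece of $C$ between two of these subgraphs to one that it is adjacent to. These are the slabs. Merge consecutive ones so that each has many marks.

We shall repeatedly \emph{thin} the strip, by restricting to an interval and merging consecutive slabs. If a property of intervals passes to larger intervals, thinning leaves a long strip in which every slab has the property or no interval has it. In particular, each vertex of $Z_0$ may be assumed adjacent to all slabs or to none. Those of the first kind form $Z$, and $|Z|\le2$ because large graphs $K_{3,n}$ do not embed in $\Sigma$. Avoiding the ends of $f_0$, applying Lemma~\ref{lem:clean} and thinning gives (S1).

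Each slab contains a bounded set that, with $Z$, separates the earlier slabs from the later ones. Let $Y_j$ be the part of the strip between the first and the $j$th of these sets. By Lemma~\ref{lem:bridges}, boundedly many faces leave $Y_j$. By the sunflower lemma, along a subsequence every face leaves all the $Y_j$ or at most one. Declare special those that leave all, those named in (S2), and at least one face. After merging slabs and discarding a few at the ends, (S2) holds.

To obtain $H_*$, start with $H$. While some face contains no special face, the edges separating it from other faces contain a cycle. Delete a key edge of this cycle, which merges a face of genus zero with a neighbour. At the end there are boundedly many faces, and hence boundedly many key edges. Delete all cut edges and then all isolated vertices. The result $H_*$ has bounded complexity, so we can avoid its key edges, its branch vertices and its edges to $Z$. Its paths in the strip then continue to the ends of the strip. Thus it misses the middle third or runs through an outer third. This gives (S3), and thinning gives (S4) and (S5).

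After merging, the marks give the items of cases A and B, and in case C a short non-special face in each slab. As above, such a face has a key edge separating it from another face. It remains to treat a closed run at $z$. We show that every long interval has a key edge between two non-special faces.

Suppose not. Take many faces $F^i$, far apart, with corners on the closed run. Each has a key edge $t_i$ separating it from a special face, and we may assume that this face $F$ is the same for all $i$. If $t_i$ is incident with $z$, it is in the other run, so $F^i$ has corners on both runs. This happens at most four times. Indeed, among five such faces, closed curves through $z$ in the second and fourth would separate the edge $t_i$ of the first from that of the third.

So many $t_i$ avoid $z$. Draw internally disjoint arcs from $z$ through $F^i$ and across $t_i$ to one point of $F$. Three consecutive parallel arcs bound two discs whose interiors avoid the root of the tree of $z$. The key edge crossed by the middle arc has one end in each disc, and $T$ can leave either disc only through $z$. These ends are thus descendants of different children of $z$, which is impossible in a depth-first forest.
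\end{proof}

We arrange these properties on a slightly longer strip than we use. From now on \emph{short} refers to non-special faces, and \emph{far} means at least ten slabs away.

By (S1), the prescribed half-edges of a run are consecutive in the rotation of $H$. By (S3), the corners between them lie in one face of $H_*$, so at most one special face has corners on the run.

For an item $t$, let $\Pi_t$ be an extension of $P$ with $t$ relaxed, and write $H-t$ for its prescribed graph. In case C, the merged face of $H-t$ keeps the name $F_1$. Since $t\notin H_*$, the faces $F_1$ and $F_2$ lie in one face of $H_*$. With (S6) this gives:
\begin{equation}\tag{$*$}
\parbox{0.85\textwidth}{if a special face of $H-t$ has a corner between two prescribed half-edges of a run, then the run is not closed, and this is its special face in $H$.}
\end{equation}

Lemmas~\ref{lem:disc} and~\ref{lem:rigid} also apply in $\Pi_t$, on clean intervals far from $t$. For this we need that a disc part $Q$ of $(G,H-t)$ in such an interval is a disc part of $P$. Shrink its disc to a neighbourhood of a point, of a prescribed path, or of an arc through a face. The prescribed part of $Q$ does not interfere with $t$ or $F_2$. By ($*$), the poles are incident with the face of $H$ that has the name of the face containing the point or arc. So the disc can be placed in that face of $H$.

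\subsection{Matching two embeddings}

A \emph{flat scheme} on $I$ is a planar rotation system of $G_I$, with colours on the edges belonging to $I$, such that
\begin{itemize}
\item the conditions of a scheme of $P$ hold at the vertices of the slabs and at the corners within runs, and
\item each run has the same prescribed half-edges, in the same order, as in $\Pi_0$.
\end{itemize}
The embedding $\Pi_0$ gives a flat scheme. So does $\Pi_t$ on a clean interval far from $t$, once its two end slabs are dropped. Indeed, the run of a prescribed half-edge is determined by its cyclic order with prescribed half-edges from the end slabs.

Every slab is connected and has a prescribed vertex, also in $H-t$. Hence the rotations determine the colours, and the colours of an edge belonging to a slab are faces that meet this slab.

\begin{lemma}\label{lem:mirror}
Two flat schemes on the same interval cannot be mirror images, up to twins, on $Z$ and three consecutive slabs. If $Z=\emptyset$, any three consecutive slabs contain a vertex of degree at least three.
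\end{lemma}
\begin{proof}
Mirroring exchanges the two runs at a vertex of $Z$, so we may assume that no run has prescribed half-edges. We find three half-edges at a vertex whose cyclic order is the same in all flat schemes, no two of which start twins. Three prescribed half-edges will do, and this settles case A.

In case B, let $u$ be an item, prescribed in the face $F$. In $\Pi_u$ it lies in a different face $F'$, since otherwise $P$ would be extendible. Follow a path in the slab from $u$ to the next prescribed vertex $v$. This vertex is incident with both $F$ and $F'$. Either it has three prescribed half-edges, or it has two, lying on a cycle, with $F$ and $F'$ as its corners. In the latter case the path arrives through the corner in $F$ in every flat scheme.

In case C, take a cycle on the boundary of $F_2$. If it has no vertex of degree at least three in $H$, it is a component of $H$. A free path in the three slabs then joins it to another component. By (S2), the two faces of the cycle are distinct, and only one is incident with that component. So the side on which the path leaves the cycle is determined.
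\end{proof}

We now fix a flat scheme $\tau$ on the whole strip. Let $L$ be a bounded length sufficient for the arguments below. If some $\Pi_s$ is clean and has no ring on an interval of length $L$ far from $s$, restrict the strip to that interval and take $\tau$ from $\Pi_s$. Otherwise merge blocks of $L$ slabs and take $\tau$ from $\Pi_0$. Thus one of the following holds.
\begin{enumerate}
\item[($\alpha$)] The scheme $\tau$ has no ring.
\item[($\beta$)] For every item $t$, every slab far from $t$ that is clean in $\Pi_t$ has a ring in $\Pi_t$.
\end{enumerate}
Fix an item $t$ in the central slab.

\begin{lemma}\label{lem:match}
There is a flat scheme $\sigma$ on an interval $I$ around $t$ with the following properties. The interval begins and ends with a \emph{bar}: at least eight slabs, far from $t$, on which $\Pi_t$ is clean and agrees with $\sigma$, including the runs. Either $\sigma$ has no ring, or some bar has a ring that avoids its five slabs nearest to $t$.
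\end{lemma}
\begin{proof}
By Lemma~\ref{lem:clean}, on each side of $t$ and far from it there are twenty slabs on which $\Pi_t$ is clean and gives a flat scheme. The two sides are treated alike. Consider the left one, and number its slabs $1,\dots,20$.

\emph{Case 1.} Either $w=3$, or $\Pi_t$ has no ring on $[1,10]$. If $w=1$, the part between two distant cut vertices would be a disc part, hence a thread, contrary to Lemma~\ref{lem:mirror}. If $w=2$, then ($\alpha$) holds. So Lemma~\ref{lem:rigid} applies, and Lemma~\ref{lem:mirror} excludes the mirror image. After exchanging twins in $\tau$, the slabs $[2,9]$ form a bar. Under ($\beta$), its first slab has a ring.

\emph{Case 2.} We have $w\le2$, and $\Pi_t$ has a ring on $[1,10]$. Take a separator $X\supseteq Z$ of size $w$ in $[16,18]$. Call the $X$-bridge containing $r$ the right side, and the rest of the closure the left side.

In both $\Pi_t$ and $\tau$, the right half-edges at each vertex of $X$ are consecutive, since anything enclosed between them would be a disc part with one pole. So using $\Pi_t$ on the left and $\tau$ on the right gives a planar rotation system. It respects the prescribed rotations: where both sides have prescribed edges, their linear orders are dictated by $H$. We take $[1,15]$ as the bar, and it remains to check the colours.

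Each vertex of $X$ has two \emph{gaps}, the corners between the two sides. It suffices to show that the gaps at each $v\in X\setminus Z$ have the same colours in both schemes. Indeed, a new corner within a run lies on an inner face, and the rest of this face passes through a gap at $v$.

Call a vertex of $X$ \emph{two-sided} if it has prescribed edges on both sides. If $v$ is two-sided, $H$ determines its gap colours. Otherwise its two gaps have a common colour $\gamma$. There are three possibilities.

\emph{Case 2.a.} A vertex $z\in Z$ is two-sided. By (S4), one gap at $z$ lies between prescribed half-edges of a run, so $H$ determines its colour. Its face is inner and contains a gap at $v$, so $\gamma$ is determined.

\emph{Case 2.b.} We have $X=\{u,v\}$, where $u\notin Z$ is two-sided with gap colours $\gamma_1,\gamma_2$. Each gap at $u$ is joined to a gap at $v$ by a left and a right facial path. The colour is constant along such a path if it avoids $\ell$ and $r$. The left side minus $\ell$ connects $u$ to $v$, so $\ell$ is on at most one left path. Hence $\gamma\in\{\gamma_1,\gamma_2\}$ in every flat scheme. In $\Pi_t$ no face contains both $\ell$ and $r$, so $\gamma_1=\gamma_2$.

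\emph{Case 2.c.} No vertex of $X$ is two-sided. Then all gaps at $X\setminus Z$ have the colour $\gamma$, by the same facial path. No prescribed path crosses $X$, so $H_*$ misses the strip, and at most one special face meets the strip.

Count a prescribed vertex of $X$ on the side of its prescribed edges, and on the left if it has none. Some free path in the slabs joins a prescribed vertex $a$ on the left to a prescribed vertex $b$ on the right, and its colour is $\gamma$. If the two schemes give it different colours, both faces are incident with $a$ and $b$, and one of them is short. This face has different boundary walks through $a$ and $b$, since its walks cannot cross $X$. It therefore lies on a cycle of length two or four in the incidence graph, contrary to (S2).

If Case 2 occurs on some side, or ($\beta$) holds, we have the required ring. Otherwise $\sigma$ is $\tau$ up to twins and has no ring.
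\end{proof}

\subsection{Redrawing the middle}

Number the slabs of $I$ as $1,\dots,n$, with bars $[1,p]$ and $[q+1,n]$. The remaining slabs form the \emph{middle}. By symmetry, if $\sigma$ has a ring we may assume that it has one in $[1,p-5]$.

For each run of $\sigma$, let $J$ be the segment of half-edges from the middle. If the run has prescribed half-edges and is not closed, extend $J$ into slab $q+1$, up to a prescribed half-edge followed by a special corner. If $J$ is non-empty, the left bar contributes to the run, because either the other run is empty or the left bar has a ring. Call its last half-edge in the run the \emph{anchor}.

Define $\sigma'$ as follows. Use $\sigma$ at the vertices and edges of the middle, and $\Pi_t$ elsewhere. At each $z\in Z$, remove the segments $J$ from the rotation of $\Pi_t$, and reinsert each next to its anchor, as in $\sigma$. We show that $\sigma'$ is a valid scheme of $P$.

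\begin{claim}\label{cl:short}
Let $F$ be a non-special face of $H-t$ that meets a slab $k\in[p,q+2]$. In $\Pi_t$, every edge with a side coloured $F$ belongs to a slab in $[k-2,k+2]$.
\end{claim}
The boundary of $F$ lies in these slabs and $Z$, so the claim holds for edges of the strip. Suppose that another edge has colour $F$. Its $V(H-t)$-bridge has colour $F$ throughout, so it contains neither an edge of an end slab nor a free vertex of $Z$. It is thus attached only to $Z$, and it is planar since $g(F)=0$. By Lemma~\ref{lem:disc} it has two attachments $x,y$, and so it contains an $x$--$y$ path $R$ drawn in $F$.

In the clean embedding $\Pi_0$, the face $F$ lies in the disc between $x$--$y$ paths through slabs $k-3$ and $k+3$. It joins $x$ to $y$ and reaches neither of these slabs, so its boundary contains an $x$--$y$ path. By (S5), each slab $j$ has a prescribed $x$--$y$ path $R_j$. Choose slabs $j_1<j_2<k-2$ and $j_3>k+2$ other than that of $t$. The closed curve $R\cup R_{j_1}$ separates $R_{j_2}$ from $R_{j_3}$. But the slabs $[j_2,j_3]$ form a connected subgraph disjoint from this curve in $\Pi_t$. This proves the claim.

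\begin{claim}\label{cl:scheme}
$\sigma'$ is a scheme of $P$.
\end{claim}
Outside $Z$ this holds because $\sigma$ and $\Pi_t$ agree on the bars, and the boundary of $F_2$ lies in the middle and $Z$. Consider a run at $z\in Z$. If it has no prescribed half-edges, all of it has the colour of its anchor, so inserting $J$ violates no condition.

Otherwise let $h'$ be the half-edge following $J$ in the run. By cleanness, the part of the run in each bar is consecutive in $\Pi_t$, and each part has a prescribed half-edge. So the prescribed half-edges between the anchor and $h'$ in $\Pi_t$ are those of $J$ other than $t$. Hence $\sigma'$ has the prescribed rotation at $z$.

Call the half-edges that remain between $J$ and $h'$ in $\sigma'$ \emph{intruders}. They are free, and we show that their colours are special. By Claim~\ref{cl:short}, this holds for edges not belonging to $I$. Any other intruder is in the second run at $z$. That run then has no prescribed half-edges, since otherwise the prescribed rotation would keep it away from here. So it has a single colour, which appears on the ring in $[1,p-5]$. This cannot be a short face with a corner between the anchor and $h'$.

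By ($*$), if there are intruders, the run is not closed and their colour is its special face. This is the colour of the corner following $J$, by the choice of $J$. The claim follows.

\begin{claim}
$\sigma'$ is valid.
\end{claim}
Let $F$ be a face of $H$. Suppose first that $F$ is non-special and meets no slab in $[p+1,q+1]$. No corner of colour $F$ has changed, so $S_F$ is as in $\Pi_t$.

Suppose next that $F$ is short and meets one of these slabs. By Claim~\ref{cl:short}, only edges belonging to $I$ have colour $F$. Its corners at $Z$ lie within runs that have prescribed half-edges: a run without any has a single colour, which occurs in every slab or on the ring. Since intruders sit only in special corners, $S_F$ is the same as in the plane embedding $\sigma$. So $g(S_F)=0$.

For the special faces, (S3) and Lemma~\ref{lem:scheme}(c) show that it suffices to prove $\sigma'$ valid for $(G,H_*)$. Let $B$ consist of the subgraph induced by the slabs of $I$, the set $Z$, the edges from $Z$ to the left bar, and the edges of the segments $J$. On $B$, the rotation systems $\sigma'$ and $\sigma$ coincide, so $B$ is planar.

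Let $K$ consist of the two bars, the edges from $Z$ to the left bar, and the edges of $H_*$ in $B$. If $H_*$ misses the strip, add one path joining the bars through the middle. By (S3), $K$ is connected and its vertices in the middle have degree two. Put $M=E(B)\setminus E(K)$. These edges are free in $(G,H_*)$. On $G-M$, the scheme $\sigma'$ coincides with $\Pi_t$, which is valid for $(G,H_*)$ because $H_*\subseteq H-t$.

All outer half-edges are at the bars or at $Z$. Each lies in the face of $B$ that contains $\ell$ in $\sigma$, or in the one that contains $r$. At $Z$ this holds because the part of each run in $B$ is consecutive in $\sigma'$. If these two faces differ, then $\sigma$ has a ring, and the ring in the left bar separates them already in $K$. Lemma~\ref{lem:insert} now proves the claim.

Thus $P$ is extendible, and this contradiction proves Proposition~\ref{prop:H}.

\begin{proof}[Proof of Theorem~\ref{thm:main} for orientable surfaces]
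Part (b) is Proposition~\ref{prop:tw}. For (a), let $(G,H)$ be non-extendible. Subdivide every prescribed edge twice, and reduce the result to a critical PEG. By Proposition~\ref{prop:H}, its prescribed graph $H^\circ$ has bounded complexity. Let $H'$ be the smallest subgraph of $H$ whose subdivision contains $H^\circ$. Then $H'$ has bounded complexity and $(G,H')$ is not extendible.
\end{proof}

\section{Other Minor-Like Operations}\label{sec:other}

We use the following results of Robertson and Seymour. For every $k$, a class of graphs with $k$ distinct roots that is closed under rooted minors has finitely many excluded rooted minors~\cite{GM23}, and each can be tested for in polynomial time~\cite{GM13}. Such a class is therefore definable in monadic second-order logic with edge sets (MSO).

For a fixed embedded graph $H$, extendibility is a property of this kind of the graph $G-E(H)$ with roots $V(H)$. So finitely many obstructions share any given $H$. The next lemma allows $H$ to have long paths. As in~\cite{CMM}, we reduce to the cellular case by guessing further paths.

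\begin{lemma}\label{lem:mso}
Fix an embedded graph $H_0$. For PEGs in which $H$ is a subdivision of $H_0$, extendibility is decidable in polynomial time. It is also MSO-definable, when the vertices of $H_0$ and the edges at them are named.
\end{lemma}
\begin{proof}
We claim that $(G,H)$ is extendible if and only if there are a subgraph $K\supseteq H$ of complexity bounded in terms of $g$ and $H_0$, and a valid scheme of $(K,H)$, such that every component $G_i$ of $G$ satisfies one of the following.
\begin{itemize}
\item It is planar and disjoint from $K$.
\item The graph $K_i=K\cap G_i$ is connected, and $G_i$ has an embedding that induces the chosen rotation system on $K_i$ and has the same genus as that system.
\end{itemize}
In the second case $K_i$ is cellular in the embedding of $G_i$. So the scheme extends to $G$ without changing any $S_F$, which proves sufficiency.

Conversely, take the scheme of an extension. Extend a spanning forest of $H$ to a spanning forest $T'$ of $G$. In each component that is non-planar or meets $H$, the tree--cotree decomposition~\cite{Eppstein} gives at most $2g$ edges whose fundamental cycles cut its surface into a disc. Add these cycles to $H$, and connect the result within each component by paths of $T'$. This gives $K$.

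So $K$ can be chosen among polynomially many unions of paths of $T'$ and single edges. Up to subdivision there are finitely many schemes on it. The condition on $G_i$ concerns only the edges at the branch vertices of $K_i$. After deleting these edges and rooting their ends, it is closed under rooted minors. Both statements follow.
\end{proof}

A \emph{tile} is a graph with a list of boundary vertices and a list of prescribed paths. These paths join boundary vertices, and their interiors are disjoint from each other and from the boundary. All other edges and inner vertices are free. Suppose that a PEG contains a tile whose inner vertices have no further edges. A \emph{replacement} substitutes another tile with the same boundary and the same ends of paths. The new paths take the places of the old ones in $\Sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Consider tiles with boundedly many boundary vertices and paths. Call two of them equivalent if they satisfy the same MSO sentences of a sufficiently large bounded quantifier rank, with the boundary, the paths and their first edges named. There are finitely many classes, and the MSO theory of a graph glued along a boundary is determined by the theories of the two parts~\cite{Courcelle,ACPS}.

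Replacing a tile by an equivalent one does not affect extendibility. Indeed, let the PEG be non-extendible, and take $H'$ from Theorem~\ref{thm:main}. It meets the paths of the tile in boundedly many subpaths. The other tile has subpaths in the same pattern, for which the two tiles still agree on all sentences of the rank needed in Lemma~\ref{lem:mso}. The resulting subgraph is embedded like $H'$ up to subdivision, so it shows that the new PEG is not extendible. The converse is symmetric.

Let $c$ exceed the number of edges in a smallest member of each class. In an obstruction with more than $2c$ edges, a branch decomposition of bounded width gives a subgraph with between $c$ and $2c$ edges and a bounded boundary. Add to its boundary those of its vertices whose degree in $H$ is not zero or two, its isolated vertices of $H$, and a vertex of each cycle component of $H$ inside it. By Theorem~\ref{thm:main}, this is a tile with boundedly many boundary vertices and paths.

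Let $\mathcal R$ replace each such tile by a smallest equivalent one, and let $\mathcal O$ contain all obstructions with at most $2c$ edges. Alternately passing to an obstruction and applying a replacement takes every non-extendible PEG into $\mathcal O$. An extendible PEG stays extendible under all these operations.

Finally, let $H$ be cellular and $(G,H)$ non-extendible. Subdivide the prescribed edges twice, and let $H_1$ consist of the stars at the vertices of degree at least three in $H$. An extension of $H_1$ induces the prescribed rotation system on $H$, and by Euler's formula it then extends $H$. So $H_1$ is not extendible. By Theorem~\ref{thm:main}, neither is a subgraph of $H_1$ of bounded size. Undoing the subdivision, $(G,H)$ contains an obstruction with boundedly many prescribed vertices and edges. There are finitely many of these, and we add them to $\mathcal O$.
\end{proof}

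\section{Non-Orientable Surfaces}\label{sec:nonor}

We now prove the last statement of Theorem~\ref{thm:main}. Let $\Sigma$ have $k\ge1$ crosscaps, and let $n\ge3$.

Take a cycle $v_1\dots v_n$ with every edge doubled. At $v_i$, call the half-edges towards $v_{i-1}$ by $a_i,b_i$ and those towards $v_{i+1}$ by $c_i,d_i$, so that $c_i$ is joined to $a_{i+1}$ and $d_i$ to $b_{i+1}$. Subdivide every edge twice to obtain $D_n$. Let $G$ be the disjoint union of $D_n$ and $k$ copies of $K_5$. Let $H$ consist of the $n$ stars at the vertices $v_i$, drawn in disjoint discs. Their cyclic orders are $(a_i,b_i,d_i,c_i)$ for $i<n$, and $(a_n,b_n,c_n,d_n)$.

Euler genus is additive over components, so any embedding of $G$ in $\Sigma$ induces a planar embedding of $D_n$. In it, each doubled edge bounds a face, and the two remaining faces each go once around the cycle. But the prescribed orders make these two faces a single walk that goes around twice. So $(G,H)$ is not extendible.

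Now relax any one edge, say at $v_j$. Embed the copies of $K_5$ in $\Sigma$, and draw $D_n$ in a disc so that all stars except the one at $v_j$ have the prescribed cyclic order up to reversal. The star at $v_j$ now has three edges, so it also has the prescribed order up to reversal. On a non-orientable surface each star can be reflected separately, by moving it along a one-sided curve. So the relaxed PEG is extendible. Every subgraph $H'$ with $(G,H')$ non-extendible thus contains all $n$ stars, and no bound $N$ exists.

\section{Conclusion}\label{sec:concl}

We finish with the algorithm. The embedding of $H$ is given by its rotation system, the grouping of its walks into faces, and their genera. The same data for any subgraph can be computed in polynomial time.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Subdivide every prescribed edge twice, and compute a depth-first spanning forest $T$ of $H$. If the PEG is not extendible, reduce it in thought to a critical PEG with respect to $T$. Its prescribed graph $H^\circ$ has bounded complexity by Proposition~\ref{prop:H}, and $T\cap H^\circ$ is a spanning forest of it. So $H^\circ$ is a union of boundedly many paths of $T$ and boundedly many further edges.

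There are polynomially many subgraphs $H'$ of this form, and each has bounded complexity. Test $(G,H')$ for all of them by Lemma~\ref{lem:mso}. The PEG is extendible exactly when all tests succeed. To find an obstruction, apply PEG-minor operations for as long as the result remains non-extendible.
\end{proof}

Several questions remain. We have no explicit description of the infinite families of obstructions that would match the alternating chains of the plane, even on the torus. The degree of the polynomial in Theorem~\ref{thm:alg} grows with the genus, and we do not know whether the problem is fixed-parameter tractable. On non-orientable surfaces Theorem~\ref{thm:main}(a) is false, but it is open whether obstructions have bounded treewidth there, and whether extendibility can be decided in polynomial time.

\end{document}
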